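\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ovQ}{\overline{\Q}}
\newcommand{\Kab}{\K^{\mathrm{ab}}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ch}{\widehat{\mathrm{h}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
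\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Multiplicative rank of orbits]{On the multiplicative rank of orbits of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational function of degree $d\ge2$ over a number field $\K$, not of the form $aX^{\pm d}$. We prove that the first $n$ elements of any infinite $f$-orbit of algebraic numbers generate a multiplicative group of rank $n-O(\log n)$. This follows from a theorem of Northcott type: a point at which the first $n$ iterates satisfy more than a fixed number of independent multiplicative relations has height $O(n^3)$, whatever its degree. We also prove that any $t$ non-zero elements of an orbit in $\K$, at arbitrary positions, generate a group of rank at least $(1/4-o(1))t$. Thus an orbit has only $O(r+1)$ elements in a group of rank $r$. All results are unconditional.
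\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

The \emph{multiplicative rank} $\rk\mathcal A$ of a set $\mathcal A\subseteq\PP^1(\ovQ)$ is the rank of the group generated by $\mathcal A\setminus\{0,\infty\}$. In other words, it is the largest number of multiplicatively independent elements of $\mathcal A$. For a rational function $f$ of degree $d\ge2$ over a number field $\K$, we write $f^{(n)}$ for the $n$-th iterate, and
$$
\Orb_f(\alpha)=\{f^{(n)}(\alpha):\ n\ge0\}
$$
for the orbit of $\alpha\in\PP^1(\ovQ)$. The point $\alpha$ is \emph{preperiodic} if this set is finite, and \emph{wandering} otherwise.

By the Northcott theorem, the elements of an orbit are distinct as soon as the initial point has large height. One expects much more, namely that they are multiplicatively independent, or very nearly so. The functions $aX^{\pm d}$, all of whose orbits have rank at most $2$, must of course be excluded.

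Ostafe, Sha, Shparlinski and Zannier~\cite{OSSZ} obtained results of two kinds in this direction. For a \emph{fixed number of consecutive} iterates of a polynomial, they proved finiteness theorems over the cyclotomic closure of $\K$, see~\cite[Theorem~4.5 and Corollary~4.9]{OSSZ}. For \emph{two} iterates at \emph{arbitrary positions}, and under a condition on the roots of the polynomial, they showed that only finitely many $\alpha\in\K$ give a dependence, see~\cite[Theorem~4.11]{OSSZ}. Versions modulo a finitely generated group, and some extensions to rational functions, are given in~\cite{BBGMOS,BOSS}. Pairs of elements from two orbits are treated in~\cite{You2}. In these unconditional results the number of elements in a relation is fixed.

A fixed number of consecutive iterates is controlled by the bounded height theorem of Bombieri, Masser and Zannier~\cite{BMZ}, applied to the curve
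\begin{equation}
\label{eq:curve}
\bigl(X,f(X),\ldots,f^{(n-1)}(X)\bigr).
\end{equation}
The bounds in effective forms of that theorem, such as the one of Habegger~\cite{Hab}, involve powers of the degree of the curve. For~\eqref{eq:curve} they are thus at least exponential in $n$.

Relations of unbounded length have so far been approached through primitive prime divisors. These are known to exist when $0$ is preperiodic~\cite{FaGr,IngSilv} and for some special orbits. In general they are only available under the $abc$-conjecture~\cite{GNT}, which implies, for instance, that the first $n$ elements of an infinite orbit of a polynomial other than $aX^d$ have rank $n-O(1)$. This obstacle is discussed in~\cite[Section~1.4]{BOSS}.

Here we treat relations of unbounded length unconditionally, for all rational functions other than $aX^{\pm d}$, both for consecutive elements and for elements at arbitrary positions.

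\subsection{General notation and convention}

We fix an inclusion $\ovQ\subseteq\C$ and use the following notation:
\begin{itemize}
\item[] $\K$: a number field, with maximal abelian extension $\Kab$;
\item[] $f\in\K(X)$: a rational function of degree $d\ge2$;
\item[] $\h$: the absolute logarithmic Weil height on $\PP^1(\ovQ)$;
\item[] $\ch$: the canonical height attached to $f$;
\item[] $\log^+x=\log\max\{1,x\}$.
\end{itemize}

For a place $v$ of a number field $\LL$, the absolute value $|\cdot|_v$ extends a standard absolute value of $\Q$, and $\omega_v=[\LL_v:\Q_v]/[\LL:\Q]$. So, for $x\in\LL^*$,
$$
\h(x)=\sum_v\omega_v\log^+|x|_v=\sum_v\omega_v\log^+|1/x|_v.
$$

Rational functions are \emph{multiplicatively independent modulo constants} if no non-trivial product of their integer powers is constant. A point is \emph{exceptional} for $f$ if its backward orbit is finite. Exceptional points are periodic, and $0$ and $\infty$ are both exceptional only when $f=aX^{\pm d}$, see~\cite[Theorem~1.6]{Silv}.

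We write $U\ll V$ or $U=O(V)$ if $|U|\le cV$ for a constant $c$. Unless stated otherwise, constants may depend on $\K$ and on the fixed rational functions, periodic points and sets of places under discussion. They do not depend on the initial point, on the number of iterates or on the exponents in a relation.

\subsection{Main results and methods}

In Section~\ref{sec:height} we fix rational functions $\varphi_1,\ldots,\varphi_s$ and compare the relations between the functions $\varphi_i\circ f^{(m)}$, $0\le m<n$, with the relations between their values at $\alpha\in\ovQ$. By Theorem~\ref{thm:height}, the rank drops by at most a constant unless
$$
\h(\alpha)\ll n^3 .
$$
For the curve~\eqref{eq:curve} this constant is at most $1$ whenever $f$ has a repelling fixed point other than $0$ and $\infty$.

Heights grow exponentially along an orbit, so a bound which is polynomial in $n$ leaves only $O(\log n)$ elements out of control. In Section~\ref{sec:consec} we deduce that, for $f\ne aX^{\pm d}$ and every wandering $\alpha\in\ovQ$,
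$$
\rk\bigl\{\alpha,f(\alpha),\ldots,f^{(n-1)}(\alpha)\bigr\}\ge n-\frac{3\log n}{\log d}-c .
$$
Here $c$ depends only on $f$ and on a lower bound for $\ch(\alpha)$, and one value of $c$ serves for all wandering $\alpha\in\Kab$. As an application, we remove the $abc$-conjecture from a counting result of Young~\cite[Theorem~1.8]{You2} and sharpen it to an asymptotic formula.

In Section~\ref{sec:arb} the positions are arbitrary. Theorem~\ref{thm:arb} shows that, for $f\ne aX^{\pm d}$ and $\alpha\in\K$, any $t$ elements of $\Orb_f(\alpha)$ have rank at least $(1/4-o(1))t$, and at least $(1/2-o(1))t$ if $f$ is a polynomial. In particular,
$$
\#\bigl(\Orb_f(\alpha)\cap\Gamma\bigr)\le5r+O(1)
$$
for every group $\Gamma\subseteq\ovQ^*$ of rank $r$, which is the right order of magnitude. The finiteness of this intersection is known, see~\cite{BOSS,KLSTYZ}. However, the bounds that come from $\cS$-unit equations are exponential in the number of primes involved in $\Gamma$, and this number is not controlled by the rank.

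The proof of Theorem~\ref{thm:height} starts, as in~\cite{BMZ,Hab}, by using Dirichlet's theorem to replace a relation with an approximate relation with smaller exponents. This gives a rational function of very large degree whose value at $\alpha$ has small height. We avoid any use of its degree and expand it instead at a repelling periodic point. There its low order Taylor coefficients have small height, and the main step is to show that one of them is non-zero (Lemma~\ref{lem:mult}). The idea of bounding heights through an expansion at a point where the relation holds trivially goes back to the method of $G$-functions; see Orr~\cite{Orr} for its use for lines in tori.

For Theorem~\ref{thm:arb} we observe that, once a prime has divided two elements of an orbit, the reduced orbit runs through a cycle and always returns to $0$ along the same path. Later elements which are highly divisible by this prime then give good approximations to \emph{the same} zero of an iterate of $f$. The Thue--Siegel principle, see Bombieri~\cite{Bom}, which we apply at all primes at once, shows that two such elements overlap very little (Lemma~\ref{lem:overlap}). A basis of maximal volume, as in Auerbach's lemma, turns this into a bound for the rank.

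\subsection{What remains open}

We do not reach the expected rank $n-O(1)$, and we do not produce primitive divisors. Nor do we exclude individual relations. In particular, the analogue of~\cite[Theorem~4.11]{OSSZ} for general rational functions is not settled here. The constants $1/4$ and $1/2$ above should both be $1$.

\section{Preliminaries}

\subsection{Canonical heights}

We freely use the following facts, see~\cite[Chapter~3]{Silv}. We have $\ch=\h+O(1)$ and $\ch\circ f=d\,\ch$, and $\ch(\alpha)>0$ exactly when $\alpha$ is wandering. In $\PP^1(\K)$ there are only finitely many preperiodic points, and the wandering points satisfy $\ch(\alpha)\gg1$. Ferraguti and Pagano~\cite[Corollary~1.3]{FP} have extended the last fact as follows. We need this only for the statements about $\Kab$.

\begin{lemma}
\label{lem:FP}
All wandering points $\alpha\in\Kab$ satisfy $\ch(\alpha)\gg1$.
\end{lemma}

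\subsection{Reduction and integrality in orbits}

For a finite place $v$ of $\K$ and points $x=[x_0:x_1]$ and $y=[y_0:y_1]$ of $\PP^1(\K_v)$, put
$$
\Lambda_v(x,y)=-\omega_v\log\frac{|x_0y_1-x_1y_0|_v}{\max\{|x_0|_v,|x_1|_v\}\max\{|y_0|_v,|y_1|_v\}}\in[0,\infty].
$$
This is positive exactly when $x$ and $y$ have the same reduction, which we write as $x\equiv y\pmod v$. We have $\Lambda_v(x,0)=\omega_v\log^+|1/x|_v$ and
\begin{equation}
\label{eq:ultra}
\Lambda_v(x,z)\ge\min\{\Lambda_v(x,y),\Lambda_v(y,z)\}.
\end{equation}
If $f$ has good reduction at $v$, which is so for almost all $v$, then
\begin{equation}
\label{eq:nonexp}
\Lambda_v(f(x),f(y))\ge\Lambda_v(x,y),
\end{equation}
see~\cite[Chapter~2]{Silv}.

The next result is Silverman's theorem~\cite{Silv93} in the uniform version of Hsia and Silverman~\cite[Theorem~11(c)]{HsSi}. For $\beta=0$ it is also recorded in~\cite[Lemma~2.5]{BOSS}, and the general case follows from that one by a change of coordinate.

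\begin{lemma}
\label{lem:Silv}
Let $\beta\in\PP^1(\K)$ be non-exceptional, let $\cS$ be a finite set of places containing the infinite ones, and let $\varepsilon>0$. There is $n_0=n_0(\K,f,\beta,\cS,\varepsilon)$ such that, for all wandering $\alpha\in\PP^1(\K)$ and all $n\ge n_0$,
$$
\sum_{v\notin\cS}\Lambda_v\bigl(f^{(n)}(\alpha),\beta\bigr)\ge(1-\varepsilon)\,\ch\bigl(f^{(n)}(\alpha)\bigr).
$$
\end{lemma}

\subsection{Poincar\'e functions}

Every rational function of degree at least $2$ has infinitely many repelling cycles, see~\cite[Section~14]{Mil}. We use the global linearisation at such a cycle, see~\cite[Section~8]{Mil}.

\begin{lemma}
\label{lem:Poincare}
Let $g\in\C(X)$ have degree at least $2$, and let $\gamma\in\C$ be a fixed point whose multiplier $\lambda=g'(\gamma)$ satisfies $|\lambda|>1$. There is a holomorphic map $P:\C\to\PP^1(\C)$ with
$$
P(0)=\gamma,\qquad P'(0)=1,\qquad P(\lambda z)=g(P(z)).
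$$
Its image contains every point which is not periodic for $g$.
\end{lemma}

The last assertion holds because the set $E$ of omitted values is finite by Picard's theorem and satisfies $g^{-1}(E)\subseteq E$, so that $g$ permutes it.

\subsection{Roth's lemma}

For a polynomial $A(X,Y)$ put
$$
\partial_{i_1,i_2}A=\frac{1}{i_1!\,i_2!}\frac{\partial^{i_1+i_2}A}{\partial X^{i_1}\partial Y^{i_2}}.
$$
The \emph{index} of $A\ne0$ at a point, with respect to positive integers $(q_1,q_2)$, is the least value of $i_1/q_1+i_2/q_2$ for which $\partial_{i_1,i_2}A$ does not vanish there. We write $\|A\|$ for the sum of the absolute values of the coefficients. The following is the case of two variables of~\cite[Lemma~6.3.7]{BoGu}.

\begin{lemma}
\label{lem:Roth}
Let $A\in\Z[X,Y]$ be non-zero, with partial degrees at most $q_1$ and $q_2$. Let $y_1,y_2\in\ovQ$ and $0<\sigma\le1/2$. If
$$
q_2\le\sigma q_1\qquad\text{and}\qquad\min\{q_1\h(y_1),q_2\h(y_2)\}\ge\sigma^{-1}(\log\|A\|+8q_1),
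$$
then the index of $A$ at $(y_1,y_2)$ is at most $4\sqrt\sigma$.
\end{lemma}

\section{Arithmetic properties of rational functions and their iterations}

\subsection{Multiplicative independence of the iterates}

We start with a known fact, compare~\cite{You1}.

\begin{lemma}
\label{lem:indep}
If $f$ is not of the form $aX^{\pm d}$, then $X,f,f^{(2)},\ldots$ are multiplicatively independent modulo constants.
\end{lemma}

\begin{proof}
Let $\cZ_m$ be the set of all zeros and poles of $X,f,\ldots,f^{(m)}$. If $\cZ_{m+1}=\cZ_m$, then $f^{-1}(\cZ_m)\subseteq\cZ_m$, and so $0$ and $\infty$ are both exceptional. Hence each iterate has a zero or pole at which the earlier ones are finite and non-zero.
\end{proof}

\subsection{Order of vanishing at a repelling fixed point}

In this subsection and the next one we fix $g\in\ovQ(X)$ of degree $e\ge2$, a repelling fixed point $\gamma\in\ovQ$ of $g$, and functions $\psi_1,\ldots,\psi_u\in\ovQ(X)$ with $\psi_i(\gamma)=1$. We study products
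\begin{equation}
\label{eq:Psi}
\Psi=\prod_{m=0}^{n-1}\prod_{i=1}^u\bigl(\psi_i\circ g^{(m)}\bigr)^{k_{i,m}},\qquad k_{i,m}\in\Z,\qquad\sum_{i,m}|k_{i,m}|\le B,
\end{equation}
where $n,B\ge1$. Note that $\Psi(\gamma)=1$. The degree of $\Psi$ can be of order $Be^n$, but its ramification at $\gamma$ is only logarithmic in this quantity.

\begin{lemma}
\label{lem:mult}
If the function~\eqref{eq:Psi} is not constant, then
$$
\ord_\gamma(\Psi-1)\ll n+\log B.
$$
\end{lemma}

\begin{proof}
Put $\nu=\ord_\gamma(\Psi-1)$, and let $\lambda$ and $P$ be as in Lemma~\ref{lem:Poincare}. We first fix some data which do not depend on $\Psi$.

Let $\cZ$ be the set of zeros and poles of $\psi_1,\ldots,\psi_u$ in $\PP^1(\C)$. Let $\cT$ be the set of points which lie in the $g$-orbit of a point of $\cZ$ and whose own $g$-orbit meets $\cZ$. Then $\cZ\subseteq\cT$ and $\gamma\notin\cT$. The set $\cT$ is finite, because an infinite orbit visits $\cZ$ only finitely often. Put
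$$
\cY=g^{-1}(\cT)\setminus\cT.
$$
The orbit of a point $y\in\cY$ meets $\cZ$. Hence $y$ is not in the orbit of a point of $\cZ$, and therefore
\begin{equation}
\label{eq:avoid}
g^{(m)}(x)\ne y\qquad\text{for all }x\in\cT,\ y\in\cY,\ m\ge0.
\end{equation}
Taking $x=g(y)$, we see that $y$ is not periodic. So we can choose $w_y\in\C$ with $P(w_y)=y$.

The set $P^{-1}(\cT)$ is closed and discrete and does not contain $0$. Since $|\lambda|>1$, the same is true of $\bigcup_{i\ge-1}\lambda^iP^{-1}(\cT)$. Fix a circle $|z|=R$ which avoids this union and has all the points $w_y$ in its interior. Let $\cW$ be the finite set of points of the union inside the circle.

Now we rewrite $\Psi$. By~\eqref{eq:Psi}, with $j=n-1$ we have a representation
\begin{equation}
\label{eq:rep}
\Psi=\prod_{m=0}^j\chi_m\circ g^{(m)},\qquad\sum_{m=0}^je^m\deg\chi_m\ll Be^n,
\end{equation}
in which all zeros and poles of the rational functions $\chi_m$ lie in $\cT$. If $j\ge1$ and all zeros and poles of $\chi_j\circ g$ lie in $\cT$, we absorb this function into $\chi_{j-1}$. This lowers $j$ and does not increase the sum in~\eqref{eq:rep}. We repeat this step as long as possible.

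If we arrive at $j=0$, then $\Psi'/\Psi$ is a non-zero linear combination of the functions $1/(X-x)$, $x\in\cT\setminus\{\infty\}$. In this case $\nu\le\#\cT$, and we are done.

Otherwise $j\ge1$, and $\chi_j\circ g$ has a zero or pole $y\in\cY$. Consider the meromorphic function
$$
F(z)=\Psi\bigl(P(\lambda^{1-j}z)\bigr)=\prod_{m=0}^j\chi_m\bigl(P(\lambda^{m+1-j}z)\bigr).
$$
Its zeros and poles in $|z|\le R$ lie in $\cW$. The factor with $m=j$ equals $\chi_j(g(P(z)))$, so it has a zero or pole at $w_y$. For $m<j$, the point $P(\lambda^{m+1-j}w_y)$ is sent to $y$ by $g^{(j-1-m)}$, and so it lies outside $\cT$ by~\eqref{eq:avoid}. Hence
\begin{equation}
\label{eq:nonzero}
\ord_{w_y}F\ne0.
\end{equation}

Modulo constants, the rational functions with zeros and poles in $\cT$ form a free abelian group of finite rank. In a fixed basis of it, $\chi_m$ has exponents $O(\deg\chi_m)$. For each basis element $\theta$, the logarithmic derivative of $\theta\circ P$ is bounded on the union of the circles $|z|=R|\lambda|^{-i}$, $i\ge-1$, since the closure of this union is compact and avoids $P^{-1}(\cT)$. Thus~\eqref{eq:rep} gives $F'/F\ll Be^n$ on the circle $|z|=R$.

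The function $F'/F$ vanishes to order $\nu-1$ at $0$. So, for $1\le k\le\nu-1$, the residue theorem yields
$$
\sum_{w\in\cW}(\ord_wF)\,w^{-k}=\frac1{2\pi i}\oint_{|z|=R}z^{-k}\frac{F'(z)}{F(z)}\,dz\ll Be^nR^{-k}.
$$
We may assume that $\nu>\#\cW$, and we use this for $k=\nu-l$, $l=1,\ldots,\#\cW$. The Vandermonde matrix $(w^l)$, where $w\in\cW$ and $1\le l\le\#\cW$, is fixed and invertible. Therefore
$$
(\ord_wF)\,w^{-\nu}\ll Be^nR^{-\nu},\qquad w\in\cW.
$$
By~\eqref{eq:nonzero} we obtain $(R/|w_y|)^\nu\ll Be^n$. Since $R/|w_y|>1$ and $\cY$ is finite, the result follows.
\end{proof}

\subsection{Heights of values of products of iterates}

\begin{lemma}
\label{lem:Liouville}
Assume that the function~\eqref{eq:Psi} is not constant. Then, for every $\alpha\in\ovQ$ which is not a pole of $\Psi$,
$$
\h(\alpha)\le\h(\Psi(\alpha))+O\bigl(n(n+\log B)\bigr).
$$
\end{lemma}

\begin{proof}
Write $\Psi(\gamma+z)=1+bz^\nu+\cdots$ with $b\ne0$, and put $z_0=\alpha-\gamma$ and $\xi=\Psi(\alpha)$. We may assume that $z_0\ne0$.

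Let $\LL_0$ be a fixed number field over which $g$, $\gamma$ and the $\psi_i$ are defined. For each place $v$ of $\LL_0$, choose $c_v\ge1$ such that
$$
|g(\gamma+z)-\gamma|_v\le c_v|z|_v\qquad\text{and}\qquad|\psi_i(\gamma+z)-1|_v\le c_v|z|_v
$$
for all $i$ and all $z$ in the completed algebraic closure with $|z|_v<1/c_v$. We can take $c_v=1$ for almost all $v$, and $c_v\ge2$ for infinite $v$. From now on $v$ runs through the places of $\LL_0(\alpha)$, and $c_v$ refers to the place below $v$. Put $r_v=c_v^{-n-1}$. Also put $M_v=1$ for finite $v$ and $M_v=4B$ for infinite $v$. Then
\begin{equation}
\label{eq:radii}
\sum_v\omega_v\log(1/r_v)\ll n\qquad\text{and}\qquad\sum_v\omega_v\log M_v=\log(4B).
\end{equation}

By induction on $m$, on the disc $|z|_v<r_v$ we have
$$
\bigl|\psi_i\bigl(g^{(m)}(\gamma+z)\bigr)-1\bigr|_v<1/c_v,\qquad0\le m<n.
$$
So, for finite $v$, the function $F_v(z)=\Psi(\gamma+z)-1$ is analytic and bounded by $1$ on this disc. For infinite $v$, let $F_v(z)$ be the branch of $\log\Psi(\gamma+z)$ which vanishes at $0$. It is analytic and bounded by $B$ on the disc. In both cases $F_v(z)=bz^\nu+\cdots$, and Cauchy's inequalities give
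\begin{equation}
\label{eq:b}
|b|_v\le M_vr_v^{-\nu}.
\end{equation}
If $|z_0|_v<r_v/M_v$, they also give
\begin{equation}
\label{eq:Cauchy}
|\xi-1|_v\le M_v\frac{|z_0|_v}{r_v}\qquad\text{and}\qquad|F_v(z_0)-bz_0^\nu|_v\le M_v\left(\frac{|z_0|_v}{r_v}\right)^{\nu+1}.
\end{equation}
For infinite $v$ we have used here that $|F_v(z_0)|_v\le2B|z_0|_v/r_v<1/2$. This also shows that, for $|z_0|_v<r_v/M_v$, the equality $\xi=1$ forces $F_v(z_0)=0$, as it obviously does for finite $v$.

Suppose that $\xi\ne1$. By the first inequality in~\eqref{eq:Cauchy}, for every $v$ we have
$$
\log^+|1/z_0|_v\le\log^+|1/(\xi-1)|_v+\log(M_v/r_v).
$$
Summing over $v$ and using~\eqref{eq:radii}, we get $\h(z_0)\le\h(\xi)+O(n+\log B)$.

Suppose that $\xi=1$. By the second inequality in~\eqref{eq:Cauchy}, for every $v$ we have
$$
|z_0|_v\ge\min\{1,|b|_v\}\,r_v^{\nu+1}/M_v.
$$
From~\eqref{eq:radii} and~\eqref{eq:b} we obtain $\h(b)\ll\nu n+\log B$, and hence also $\h(z_0)\ll\nu n+\log B$. It remains to apply Lemma~\ref{lem:mult}.

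In both cases the result follows, because $\h(\alpha)=\h(z_0)+O(1)$.
\end{proof}

\subsection{Two approximations to the same root}

We need a form of the Thue--Siegel principle in which nothing depends on the set of places and the root may vary with the place. The method of proof is classical.

\begin{lemma}
\label{lem:TS}
There is an absolute constant $c_0$ with the following property. Let $G\in\Z[X]$ be non-constant, with $\deg G\le D$ and $\log\|G\|\le L$, where $L\ge1$. Let $y_1,y_2\in\K$ satisfy
$$
\h(y_1)\ge c_0DL\qquad\text{and}\qquad\h(y_2)\ge c_0D\,\h(y_1).
$$
Let $\cV$ be any set of finite places of $\K$, and for each $v\in\cV$ let $\rho_v\in\K_v$ be a root of $G$. Then
$$
\sum_{v\in\cV}\min\left\{\frac{\Lambda_v(y_1,\rho_v)}{\h(y_1)},\frac{\Lambda_v(y_2,\rho_v)}{\h(y_2)}\right\}\le6\sqrt D.
$$
\end{lemma}

\begin{proof}
We may assume that $\cV$ is finite. In this proof the implied constants are absolute. Put $\tau=D^{-1/2}$ and $q_i=\lfloor T/\h(y_i)\rfloor$, where $T\to\infty$ and all other data are fixed.

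We look for a non-zero $A\in\Z[X,Y]$, of partial degrees at most $q_1$ and $q_2$, such that
$$
G(X)\ \text{ divides }\ (\partial_{i_1,i_2}A)(X,X)\ \text{ in }\Q[X]\qquad\text{whenever}\quad i_1/q_1+i_2/q_2<\tau.
$$
There are $(\tau^2/2+o(1))q_1q_2$ such pairs $(i_1,i_2)$, and each gives at most $D$ linear equations. So we have at most $(1/2+o(1))q_1q_2$ equations in more than $q_1q_2$ unknowns. Let $a$ be the leading coefficient of $G$. For $k\le q_1+q_2$, the remainder of $a^{q_1+q_2}X^k$ modulo $G$ has integer coefficients of absolute value at most $(2\|G\|)^{q_1+q_2}$. Hence the equations can be written with integer coefficients of size $\exp(O(Lq_1))$. By Siegel's lemma~\cite[Lemma~2.9.1]{BoGu}, there is a solution with $\log\|A\|\ll Lq_1$. Its index at each point $(\rho_v,\rho_v)$ is at least $\tau$.

If $c_0$ is large enough, Lemma~\ref{lem:Roth} applies with $\sigma=1/(64D)$, and shows that the index of $A$ at $(y_1,y_2)$ is at most $\tau/2$. So some derivative $A_1=\partial_{i_1,i_2}A\in\Z[X,Y]$ satisfies $A_1(y_1,y_2)\ne0$ and has index at least $\tau/2$ at each $(\rho_v,\rho_v)$. Also $\log\|A_1\|\ll Lq_1$, and thus $\log\|A_1\|\le T$ if $c_0$ is large.

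For each place $v$ of $\K$ put
$$
\eta_v=-\omega_v\log\frac{|A_1(y_1,y_2)|_v}{\max\{1,|y_1|_v\}^{q_1}\max\{1,|y_2|_v\}^{q_2}}.
$$
By the product formula, $\sum_v\eta_v=q_1\h(y_1)+q_2\h(y_2)\le2T$. The infinite places contribute at least $-T$, and $\eta_v\ge0$ at the finite places. Hence
\begin{equation}
\label{eq:eta}
\sum_{v\in\cV}\eta_v\le3T.
\end{equation}

We claim that for $v\in\cV$,
\begin{equation}
\label{eq:local}
\eta_v\ge\frac\tau2\min\{q_1\Lambda_v(y_1,\rho_v),q_2\Lambda_v(y_2,\rho_v)\}.
\end{equation}
We may assume that $y_1\equiv y_2\equiv\rho_v\pmod v$. If $|\rho_v|_v\le1$, then~\eqref{eq:local} follows from the Taylor expansion of $A_1$ at $(\rho_v,\rho_v)$, whose coefficients are $v$-integral. If $|\rho_v|_v>1$, we argue in the same way with $X^{q_1}Y^{q_2}A_1(1/X,1/Y)$, which has index at least $\tau/2$ at $(1/\rho_v,1/\rho_v)$, and use that $\Lambda_v$ is invariant under inversion.

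Now we combine~\eqref{eq:eta} and~\eqref{eq:local}, divide by $T$ and let $T\to\infty$.
\end{proof}

\subsection{Common divisors of elements in orbits}

For a wandering point $\alpha\in\K$ whose orbit avoids $0$ and $\infty$, and a finite place $v$, we write
\begin{equation}
\label{eq:un}
x_n=f^{(n)}(\alpha),\qquad H_n=\ch(x_n)=d^nH_0,\qquad u_n(v)=\Lambda_v(x_n,0)/H_n.
\end{equation}
Thus $u_n(v)$ measures the share of $v$ in the numerator of $x_n$. The next lemma says that, on average, each place contributes to at most two elements of the orbit.

\begin{lemma}
\label{lem:overlap}
Assume that $0$ is not periodic for $f$. Let $\cS$ consist of the infinite places of $\K$ and the places of bad reduction of $f$. Let $j$ be a sufficiently large integer with $f^{(j)}(\infty)\ne0$, and let $\alpha\in\K$ satisfy $\ch(\alpha)\ge d^{3j}$. Then, for every set $\cI$ of at most $t$ non-negative integers,
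$$
\sum_{n\in\cI}\sum_{v\notin\cS}u_n(v)\le2\sum_{v\notin\cS}\max_{n\in\cI}u_n(v)+O\bigl(t^2d^{-j/2}\bigr).
$$
\end{lemma}

\begin{proof}
All places in this proof lie outside $\cS$. Since $j$ is large, we have $x_n\ne0,\infty$ and $H_n/2\le\h(x_n)\le2H_n$ for all $n\ge0$.

Put $b_k=f^{(k)}(0)$. For $k\ge1$ we have $b_k\ne0$, and so
\begin{equation}
\label{eq:bk}
\sum_v\Lambda_v(b_k,0)\le\h(b_k)\ll d^k.
\end{equation}
For $n<n'$, the inequalities~\eqref{eq:ultra} and~\eqref{eq:nonexp} give
\begin{equation}
\label{eq:gcd}
\min\{\Lambda_v(x_n,0),\Lambda_v(x_{n'},0)\}\le\Lambda_v(b_{n'-n},0).
\end{equation}
In particular,
\begin{equation}
\label{eq:near}
\sum_v\min\{u_n(v),u_{n'}(v)\}\ll d^{2j}/H_0\le d^{-j}\qquad\text{if }0<n'-n\le2j.
\end{equation}

We call $n$ a \emph{visit} at $v$ if $x_n\equiv0\pmod v$, and we denote the first visit, if there is one, by $m_v$. If there is a second visit, then $0$ is periodic modulo $v$, say with least period $k_v$, and the visits are the integers $m_v+ik_v$, $i\ge0$. We call a visit $n$
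\begin{itemize}
\item \emph{early}, if $n<m_v+j$;
\item \emph{shallow}, if $n\ge m_v+j$ and $\Lambda_v(x_n,0)\le\Lambda_v(b_{k_v},0)$;
\item \emph{deep}, if $n\ge m_v+j$ and $\Lambda_v(x_n,0)>\Lambda_v(b_{k_v},0)$.
\end{itemize}
Accordingly we write $u_n=u_n^{\rm e}+u_n^{\rm s}+u_n^{\rm d}$, where each summand equals $u_n(v)$ if $n$ is a visit of that type at $v$, and equals $0$ otherwise.

For a shallow visit $n$ we have $k_v\le n$. So, by~\eqref{eq:bk},
\begin{equation}
\label{eq:shallow}
\sum_vu_n^{\rm s}(v)\le\frac1{H_n}\sum_{k=1}^n\h(b_k)\ll\frac1{H_0}\le d^{-3j}.
\end{equation}
Two early visits at the same place differ by less than $j$. So, by~\eqref{eq:near},
\begin{equation}
\label{eq:early}
\sum_v\min\{u_n^{\rm e}(v),u_{n'}^{\rm e}(v)\}\ll d^{-j},\qquad n<n'.
\end{equation}
We claim that also
\begin{equation}
\label{eq:deep}
\sum_v\min\{u_n^{\rm d}(v),u_{n'}^{\rm d}(v)\}\ll d^{-j/2},\qquad n<n'.
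\end{equation}

By~\eqref{eq:near}, we may assume that $n'-n>2j$. Let $\cV$ be the set of places at which both $n$ and $n'$ are deep visits. We may assume that $\cV$ is not empty, so that $n\ge j$.

Fix $v\in\cV$, and write $m=m_v$ and $k=k_v$. On the disc $U=\{z\in\K_v:|z|_v<1\}$ the map $f^{(k)}$ is given by a power series
$$
f^{(k)}(z)=b_k+\mu z+\cdots
$$
with $v$-integral coefficients, where $0<|b_k|_v<1$. If $|\mu|_v<1$, then by induction $|b_{ik}|_v=|b_k|_v$ for all $i\ge1$. However, $k$ divides $n'-n$, and $|b_{n'-n}|_v<|b_k|_v$ by~\eqref{eq:gcd}. Hence $|\mu|_v=1$. By Hensel's lemma, $f^{(k)}$ is an isometry of $U$ onto itself, and then so is $f^{(n-m)}$.

Let $z_v\in U$ be the point with $f^{(n-m)}(z_v)=0$, and put $\rho_v=f^{(n-m-j)}(z_v)$. Then $f^{(j)}(\rho_v)=0$, and in particular $\rho_v\ne\infty$. The points $x_m$ and $x_{m+n'-n}$ lie in $U$. Thus, by~\eqref{eq:nonexp},
\begin{equation}
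\label{eq:same}
\begin{split}
\Lambda_v(x_{n-j},\rho_v)&\ge\Lambda_v(x_m,z_v)=\Lambda_v(x_n,0),\\
\Lambda_v(x_{n'-j},\rho_v)&\ge\Lambda_v(x_{m+n'-n},z_v)=\Lambda_v(x_{n'},0).
\end{split}
\end{equation}

Let $G$ be the product of the distinct minimal polynomials over $\Z$ of the zeros of $f^{(j)}$. Its degree is at most $D=[\K:\Q]d^j$, and every $\rho_v$ is a root of it. The zeros of $f^{(j)}$ have canonical height $d^{-j}\ch(0)$, and so they have bounded Weil height. Therefore $\log\|G\|\le L$ with some $L\ll d^j$. The points $y_1=x_{n-j}$ and $y_2=x_{n'-j}$ satisfy
$$
\h(y_1)\ge d^{3j}/2\qquad\text{and}\qquad\h(y_2)\ge d^{2j}\h(y_1)/4,
$$
so Lemma~\ref{lem:TS} applies when $j$ is large. Since $\h(y_1)\le2d^{-j}H_n$ and $\h(y_2)\le2d^{-j}H_{n'}$, that lemma and~\eqref{eq:same} give
$$
\sum_{v\in\cV}\min\{u_n(v),u_{n'}(v)\}\le12\,d^{-j}\sqrt D.
$$
This proves~\eqref{eq:deep}.

Finally, any non-negative real numbers $a_n$, $n\in\cI$, satisfy
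$$
\sum_na_n\le\max_na_n+\sum_{n<n'}\min\{a_n,a_{n'}\}.
$$
We apply this to $u_n^{\rm e}(v)$ and to $u_n^{\rm d}(v)$, and sum over $v$. The result now follows from~\eqref{eq:shallow}, \eqref{eq:early} and~\eqref{eq:deep}.
\end{proof}

\section{Main results}

\subsection{Heights of points with multiplicatively dependent iterates}
\label{sec:height}

Fix a vector $\bphi=(\varphi_1,\ldots,\varphi_s)$ of non-zero functions in $\K(X)$. For $n\ge1$, let $R_n$ be the largest number of the functions
$$
\varphi_i\circ f^{(m)},\qquad1\le i\le s,\quad0\le m<n,
$$
which are multiplicatively independent modulo constants. For $\alpha\in\PP^1(\ovQ)$ put
$$
R_n(\alpha)=\rk\bigl\{\varphi_i\bigl(f^{(m)}(\alpha)\bigr):\ 1\le i\le s,\ 0\le m<n\bigr\}.
$$

There are infinitely many repelling cycles, so we can fix a repelling periodic point $\gamma\in\ovQ$ of $f$ whose cycle contains no zero or pole of $\varphi_1,\ldots,\varphi_s$. Let $p$ be its period, and put
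$$
\kappa=R_p(\gamma)\le sp.
$$

\begin{theorem}
\label{thm:height}
For all $n\ge1$ and $\alpha\in\PP^1(\ovQ)$ with $R_n(\alpha)<R_n-\kappa$, we have
$$
\h(\alpha)\ll n^3,
$$
where the implied constant depends only on $f$, $\bphi$ and $\gamma$.
\end{theorem}

\begin{proof}
We may assume that $\h(\alpha)$ is large. Then $\alpha\ne\infty$, and the orbit of $\alpha$ avoids the zeros and poles of the $\varphi_i$.

Choose a set $\cJ$ of $R_n$ pairs $(i,m)$ for which the functions $\varphi_i\circ f^{(m)}$ are multiplicatively independent modulo constants. For $\bk\in\Z^{\cJ}$ put
$$
\Phi_\bk=\prod_{(i,m)\in\cJ}\bigl(\varphi_i\circ f^{(m)}\bigr)^{k_{i,m}}.
$$
The image of the homomorphism $\bk\mapsto(\Phi_\bk(\alpha),\Phi_\bk(\gamma))$ has rank at most $R_n(\alpha)+\kappa<R_n$. Hence there is a non-zero $\be\in\Z^{\cJ}$ with
$$
\Phi_\be(\alpha)=\Phi_\be(\gamma)=1.
$$

We have no bound for $E=\max|e_{i,m}|$, so we approximate the direction of $\be$. Let $Q=Cd^n$, where $C$ is a large integer constant. By Dirichlet's theorem, there are an integer $q$ with $1\le q\le Q^{sn}$ and a vector $\bk\in\Z^{\cJ}$ such that
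$$
|k_{i,m}-qe_{i,m}/E|\le1/Q,\qquad(i,m)\in\cJ.
$$
One coordinate of $\bk$ equals $\pm q$, so $\Phi_\bk$ is not constant. Moreover, $B=\sum|k_{i,m}|$ satisfies
\begin{equation}
\label{eq:B}
\log B\ll n^2.
\end{equation}

For $\beta\in\{\alpha,\gamma\}$ we have $\Phi_\bk(\beta)^E=\Phi_{E\bk-q\be}(\beta)$, and therefore
$$
\h(\Phi_\bk(\beta))\le\frac1Q\sum_{(i,m)\in\cJ}\h\bigl(\varphi_i\bigl(f^{(m)}(\beta)\bigr)\bigr)\ll\frac{\h(\beta)+1}{C},
$$
with an implied constant independent of $C$. The number $\Phi_\bk(\gamma)$ lies in the fixed number field $\K(\gamma)$, in which positive heights are bounded away from zero. So, if $C$ is large enough, then $\Phi_\bk(\gamma)$ is a root of unity and $\h(\Phi_\bk(\alpha))\le\h(\alpha)/2$.

The function $\Psi=\Phi_\bk/\Phi_\bk(\gamma)$ is of the form~\eqref{eq:Psi}, where $g=f^{(p)}$ and $\psi_1,\ldots,\psi_u$ are the functions
$$
\frac{\varphi_i\circ f^{(a)}}{\varphi_i(f^{(a)}(\gamma))},\qquad1\le i\le s,\quad0\le a<p.
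$$
It is not constant, and $\h(\Psi(\alpha))\le\h(\alpha)/2$. Now Lemma~\ref{lem:Liouville} and~\eqref{eq:B} give $\h(\alpha)\le\h(\alpha)/2+O(n^3)$, which completes the proof.
\end{proof}

\begin{remark}
\label{rem:kappa}
Take $s=1$ and $\varphi_1=X$, and let $f\ne aX^{\pm d}$. Then $R_n=n$ by Lemma~\ref{lem:indep}. If $f$ has a repelling fixed point $\gamma\ne0,\infty$, we get $\kappa\le1$. In this case two independent relations between $\alpha,\ldots,f^{(n-1)}(\alpha)$ force $\h(\alpha)\ll n^3$. If $f$ has a repelling cycle of roots of unity, we get $\kappa=0$, and one relation is enough.
\end{remark}

\subsection{The rank of consecutive elements in orbits}
\label{sec:consec}

We keep the notation of Section~\ref{sec:height}.

\begin{theorem}
\label{thm:consec}
For every wandering point $\alpha\in\PP^1(\ovQ)$ and every $n\ge1$,
$$
R_n(\alpha)\ge R_n-\frac s{\log d}\log^+\frac{n^3}{\ch(\alpha)}-c,
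$$
where $c$ depends only on $f$ and $\bphi$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:height}, there is a constant $C\ge1$ such that $\ch(\beta)>Cn^3$ implies $R_l(\beta)\ge R_l-\kappa$ for $1\le l\le n$. Let $j\ge0$ be the least integer with $d^j\ch(\alpha)>Cn^3$. Then
$$
j\le\frac1{\log d}\log^+\frac{n^3}{\ch(\alpha)}+O(1).
$$
If $j\ge n$, then $R_n\le sj$ and there is nothing to prove. Otherwise
$$
R_n(\alpha)\ge R_{n-j}\bigl(f^{(j)}(\alpha)\bigr)\ge R_{n-j}-\kappa\ge R_n-sj-\kappa,
$$
as required.
\end{proof}

\begin{corollary}
\label{cor:consec}
Assume that $f$ is not of the form $aX^{\pm d}$, and let $\kappa$ correspond to $s=1$ and $\varphi_1=X$. Let $\alpha\in\ovQ$ be wandering. Then there are $c_1,c_2>0$ such that the following hold:
\begin{itemize}
\item[(i)] for all $n\ge1$,
$$
\rk\bigl\{\alpha,f(\alpha),\ldots,f^{(n-1)}(\alpha)\bigr\}\ge n-\frac{3\log n}{\log d}-c_1;
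$$
\item[(ii)] for all $m\ge0$ and $1\le n\le c_2d^{m/3}$,
$$
\rk\bigl\{f^{(m)}(\alpha),\ldots,f^{(m+n-1)}(\alpha)\bigr\}\ge n-\kappa.
$$
\end{itemize}
The constants depend on $\alpha$ only through a lower bound for $\ch(\alpha)$. They can be chosen independently of $\alpha$ for wandering $\alpha\in\Kab$.
\end{corollary}

\begin{proof}
We have $R_n=n$ by Lemma~\ref{lem:indep}. So (i) follows from Theorem~\ref{thm:consec}, and (ii) follows from Theorem~\ref{thm:height} applied to $f^{(m)}(\alpha)$. The last assertion follows from Lemma~\ref{lem:FP}.
\end{proof}

Part (ii) should be compared with~\cite[Corollary~4.9]{OSSZ}, where the number of consecutive elements is fixed. Here it grows exponentially with the position, at the cost of at most $\kappa$ relations.

Next, let $M_k(N)$ be the number of tuples $(m_1,\ldots,m_k)\in\{1,\ldots,N\}^k$ for which $f^{(m_1)}(\alpha),\ldots,f^{(m_k)}(\alpha)$ lie in $\ovQ^*$ and are multiplicatively dependent. Young~\cite[Theorem~1.8]{You2} has shown that $M_k(N)$ has order of magnitude $N^{k-1}$. Over number fields his result assumes either the $abc$-conjecture or, among other things, that $0$ is periodic. Neither assumption is needed.

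\begin{corollary}
\label{cor:count}
Assume that $f$ is not of the form $aX^{\pm d}$. Let $\alpha\in\ovQ$ be wandering, and let $w$ be the number of $m\ge1$ for which $f^{(m)}(\alpha)$ is a root of unity. Then, for $k,N\ge2$,
$$
M_k(N)=\left(\binom k2+kw\right)N^{k-1}+O\bigl(N^{k-2}(\log N)^2\bigr),
$$
where the implied constant depends on $f$, $\alpha$ and $k$.
\end{corollary}

\begin{proof}
The number $w$ is finite because heights tend to infinity along the orbit, and at most two indices give the values $0$ and $\infty$. So the tuples with a repeated index, or with an index giving a root of unity, contribute the main term and an error $O(N^{k-2})$.

Every other tuple counted by $M_k(N)$ carries a relation which involves at least $2$ and at most $k$ indices. By Corollary~\ref{cor:consec}(i), the exponent vectors of these relations span a subspace of $\Q^N$ of dimension $O(\log N)$. Choosing a basis among them, we see that all of them are supported on one set of $O(\log N)$ indices. Hence there are $O(N^{k-2}(\log N)^2)$ such tuples.
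\end{proof}

\subsection{The rank of elements in orbits at arbitrary positions}
\label{sec:arb}

By Corollary~\ref{cor:consec}, any $t$ of the first $N$ elements of an infinite orbit have rank $t-O(\log N)$. We now give a bound which does not involve the positions at all.

\begin{theorem}
\label{thm:arb}
Assume that $f$ is not of the form $aX^{\pm d}$, and let $\varepsilon>0$. There is a constant $c=c(\K,f,\varepsilon)$ such that, for every $\alpha\in\PP^1(\K)$ and every set $\mathcal A\subseteq\Orb_f(\alpha)$ of $t$ elements,
$$
\rk\mathcal A\ge(1/4-\varepsilon)t-c.
$$
If $f$ is a polynomial, then $1/4$ can be replaced by $1/2$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $\varepsilon$, and we assume that $\varepsilon<1$. Since $\PP^1(\K)$ contains only finitely many preperiodic points, we may assume that $\alpha$ is wandering. We may also assume that $t\ge2$ and $0,\infty\notin\mathcal A$.

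One of the points $0$ and $\infty$ is not exceptional. Conjugating $f$ by $1/X$ does not change ranks, so we may assume that $0$ is not exceptional. For a polynomial this holds without conjugation. Write $x_n=f^{(n)}(\alpha)$ and $r=\rk\mathcal A\le t$.

\subsubsection*{Case I: $0$ is not periodic}
Let $\cS$ be as in Lemma~\ref{lem:overlap}. There is at most one $j$ with $f^{(j)}(\infty)=0$. So we can choose $j\ll\log t$ which is admissible in that lemma and satisfies $d^j\ge t^4$. Since $\ch(\alpha)\gg1$, there is $n_1\ll\log t$ such that $\ch(x_{n_1})\ge d^{3j}$ and the conclusion of Lemma~\ref{lem:Silv}, with $\beta=0$, holds for all $n\ge n_1$.

Let $\cI$ be the set of $n\ge n_1$ with $x_n\in\mathcal A$, so that $t-n_1\le\#\cI\le t$. For $n\in\cI$ we use the notation~\eqref{eq:un}, and we put
$$
\Sigma=\sum_{v\notin\cS}\max_{n\in\cI}u_n(v).
$$
Lemma~\ref{lem:Silv}, together with Lemma~\ref{lem:overlap} for the initial point $x_{n_1}$, gives
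\begin{equation}
\label{eq:lower}
2\Sigma\ge(1-\varepsilon)t-O(\log t).
\end{equation}

To bound $\Sigma$ from above, consider the vectors
$$
\bx_n=\bigl(\omega_vH_n^{-1}\log|x_n|_v\bigr)_{v\notin\cS},\qquad n\in\cI.
$$
They span a real vector space of dimension at most $r$. Among the bases of this space which consist of some of the $\bx_n$, choose one whose determinant, with respect to any fixed basis, is largest in absolute value. Denote it by $\{\bx_m:m\in\cI_0\}$. By Cramer's rule, each $\bx_n$ is a linear combination of these vectors with coefficients in $[-1,1]$. Hence, for every $v\notin\cS$,
\begin{equation}
\label{eq:Auerbach}
\max_{n\in\cI}u_n(v)\le\sum_{m\in\cI_0}\omega_vH_m^{-1}\bigl|\log|x_m|_v\bigr|.
\end{equation}
We have $\sum_v\omega_v\bigl|\log|x_m|_v\bigr|=2\h(x_m)$, where the sum is over all places, and $\h(x_m)/H_m=1+O(1/t)$. Summing~\eqref{eq:Auerbach} over $v$, we obtain $\Sigma\le2r+O(1)$. With~\eqref{eq:lower} this gives
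$$
r\ge(1-\varepsilon)t/4-O(\log t)\ge(1/4-\varepsilon)t-O(1).
$$

Now let $f$ be a polynomial. It is enough to sum~\eqref{eq:Auerbach} over those $v\notin\cS$ at which some $x_n$ reduces to $0$. At such a place the whole orbit is $v$-integral, because $\infty$ is totally invariant for the reduction of $f$. So $2\h(x_m)$ can be replaced by $\h(x_m)$. This gives $\Sigma\le r+O(1)$, and hence $r\ge(1/2-\varepsilon)t-O(1)$.

\subsubsection*{Case II: $0$ is periodic}
Here we first construct primitive divisors, following Ingram and Silverman~\cite{IngSilv}. The backward orbit of $0$ is infinite, so it contains a non-periodic point $\beta$. After a fixed finite extension of $\K$, we may assume that $\beta\in\PP^1(\K)$. Let $l\ge1$ be the least integer with $f^{(l)}(\beta)=0$. Choose a finite set $\cS$, containing the infinite places and the places of bad reduction, such that for $v\notin\cS$ the point $\beta$ is not congruent to a point of the cycle of $0$, and $f^{(i)}(\beta)\not\equiv0\pmod v$ for $0\le i<l$.

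By Lemma~\ref{lem:Silv}, there is $n_1\ll1$ such that for each $n\ge n_1$ we have $x_{n-l}\equiv\beta\pmod{v_n}$ for some place $v_n\notin\cS$. By the choice of $\cS$,
\begin{equation}
\label{eq:prim}
x_n\equiv0\pmod{v_n}\qquad\text{and}\qquad x_m\not\equiv0\pmod{v_n}\quad\text{for }m<n.
\end{equation}
Moreover, at most one $m<n$ satisfies $x_m\equiv\infty\pmod{v_n}$. Indeed, two such indices $m<m'$ would give $x_{n-(m'-m)}\equiv x_n\pmod{v_n}$, contrary to~\eqref{eq:prim}.

We colour the integers $n\ge n_1$ with $x_n\in\mathcal A$ in two colours, in increasing order. If $x_m\equiv\infty\pmod{v_n}$ for an index $m<n$ which has been coloured, then $n$ receives the other colour. Otherwise its colour is arbitrary. For $n$ and $m$ in one colour class, the matrix $(\log|x_m|_{v_n})$ is triangular with non-zero diagonal. So the elements of each class are multiplicatively independent, and $r\ge(t-n_1)/2$. This completes the proof.
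\end{proof}

Taking $\varepsilon=1/20$, and $\varepsilon=1/6$ for polynomials, we obtain the following.

\begin{corollary}
\label{cor:group}
Assume that $f$ is not of the form $aX^{\pm d}$. There is a constant $c=c(\K,f)$ such that, for every $\alpha\in\PP^1(\K)$ and every subgroup $\Gamma\subseteq\ovQ^*$ of finite rank $r$,
$$
\#\bigl(\Orb_f(\alpha)\cap\Gamma\bigr)\le5r+c.
$$
If $f$ is a polynomial, then $5r$ can be replaced by $3r$.
\end{corollary}

\begin{remark}
No bound smaller than $r$ can hold, since $\Gamma$ may be generated by $r$ elements of the orbit. The constants $c$ in Theorem~\ref{thm:arb} and Corollary~\ref{cor:group} are not effective, because Lemma~\ref{lem:Silv} relies on Roth's theorem. Theorems~\ref{thm:height} and~\ref{thm:consec} do not use that lemma.
\end{remark}

\end{document}
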